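# Tails of the work distribution for ideal and weakly interacting Bose gases under arbitrary driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** For trapped bosons that start in a grand canonical state, the exponentiated work average (EWA) can diverge. For an ideal gas in an adiabatically widened harmonic trap, this is known to go with an exponential tail of the work distribution. We determine the tail for arbitrary traps and protocols, and then include interactions. For the ideal gas, the decay rate is fixed by the norm of a one-particle operator. Whenever the final ground state lies below the chemical potential, we obtain the asymptotic form of the tail and show that no protocol gives a smaller rate than the adiabatic one. For a bounded repulsive pair potential of strength $g$, the probability of extracting at least the work $x$ obeys $\ln P=-I(gx)/g+o(x)$ as long as $gx$ stays below a constant. The rate function $I$ is analytic, and we give its first two coefficients. The ideal-gas rate persists for $1\ll x\ll1/g$, and for potentials of positive type the logarithm of the EWA is of exact order $1/g$.

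## I. INTRODUCTION

Fluctuation theorems express equilibrium quantities through the statistics of the work $w$ done in a nonequilibrium process [1,2]. If a system starts in a grand canonical state with inverse temperature $\beta$ and chemical potential $\mu$, and the driving conserves the particle number, the Jarzynski equality reads [3]

$$\langle e^{-\beta w}\rangle=\mathcal Q_f/\mathcal Q_i .\tag{1}$$

Here $\mathcal Q_i$ and $\mathcal Q_f$ are the grand partition functions of the initial and final Hamiltonians at the same $\beta$ and $\mu$.

Yi, Kim and Talkner [4] observed that for ideal bosons both sides of Eq. (1) diverge once the final one-particle ground state energy drops to $\mu$. They studied an adiabatic change of a harmonic trap. They located the poles of the characteristic function, found an exponential work distribution at low temperature, and examined its tail numerically at other temperatures. They expected the qualitative features to hold for other protocols. The divergence of the EWA does follow from Eq. (1) for any protocol. However, Eq. (1) determines neither the shape nor the rate of the tail, and it does not tell how the tail responds to interactions.

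Characteristic functions under arbitrary driving are known for the parametric oscillator [5,6], for noninteracting identical particles and quadratic Hamiltonians [7–9], and for systems with SU(1,1) symmetry [10]. The divergence of the variance of $e^{-\beta w}$ was analyzed for a single oscillator in Ref. [11], and related convergence conditions are known for Rényi divergences of Gaussian states [12,13]. Large deviations of work have been computed for quenches from ground states of free fields [14] and in the integrable one-dimensional Bose gas [15]. For driven mean-field bosons there are large deviation estimates for one-particle observables [16,17]. To our knowledge, none of these works gives the tail of the work for a general trap and protocol, with or without interactions.

The purpose of this paper is to find that tail. Let $P_g(x)$ be the probability that $w\le -x$ at coupling strength $g$. In the regime where the ideal-gas EWA diverges we prove, under the conditions stated in Sec. VI, that

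$$P_0(x)\asymp x^{m-1}e^{-s_*x},\tag{2}$$

$$\ln P_g(x)=-s_*x-\kappa gx^2+O(g^2x^3)+o(x).\tag{3}$$

The symbol $\asymp$ means that the ratio of the two sides stays between positive constants for large $x$. The rate $s_*$, the integer $m$ and the coefficient $\kappa$ follow from a one-particle eigenvalue problem. Equation (3) requires neither integrability nor slow or weak driving.

Section II describes the system. In Sec. III we find the domain of the generating function of the ideal gas, and in Sec. IV its dependence on the protocol. Section V treats its leading singularity and the effect of interactions. The tails are derived in Sec. VI. The appendices contain three longer arguments.

## II. SYSTEM

We set $\hbar=1$ and consider bosons with the Hamiltonian

$$\mathcal H_N(t)=\sum_{j=1}^N h^{(j)}(t)+g\sum_{j<k}v(\mathbf r_j-\mathbf r_k).\tag{4}$$

The pair potential $v$ is even, bounded and nonnegative, and $g\ge0$. During the time interval $[0,\tau]$ the one-particle Hamiltonian passes from $h_i$ to $h_f$, with ground state energies $\epsilon_i$ and $\epsilon_f$.

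We make two assumptions. First, $h(t)$ generates a strongly continuous unitary propagator, whose value for the whole protocol is $U$. Jumps are allowed, and $\tau=0$ describes a sudden quench. Second, $e^{-th_i}$ and $e^{-th_f}$ have finite trace for all $t>0$. After adding a common constant to $h(t)$ and $\mu$, we may take $h_i,h_f\ge0$. The letters $c$ and $C$ denote positive constants that do not depend on $g$, $N$ or $x$.

### A. Equilibrium properties

The initial state has fugacity $z=e^{\beta\mu}$ with $\mu<\epsilon_i$. Since $v\ge0$, each many-particle level lies above the corresponding ideal-gas level. Hence, for all $g\ge0$,

$$1\le\mathcal Q_i\le\det(1-ze^{-\beta h_i})^{-1},\qquad \mathrm{Prob}(N>n)\le Ce^{-cn}.\tag{5}$$

### B. Doing work

The gas is decoupled from the reservoir, and its particle number and energy are measured. It then evolves with the $N$-particle propagator $U_N$, after which the energy is measured again. A transition between eigenstates $a$ and $b$ of the initial and final Hamiltonians $\mathcal H_N^i$ and $\mathcal H_N^f$ has probability $\mathcal Q_i^{-1}z^Ne^{-\beta E_a}|\langle b|U_N|a\rangle|^2$. It yields the work $w=E'_b-E_a$.

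## III. CHARACTERISTIC FUNCTION

We use the characteristic function $G(u)=\langle e^{iuw}\rangle$ in the form

$$M(s)=G(is)=\langle e^{-sw}\rangle=\mathcal Q_i^{-1}\sum_{N\ge0}Z_N(s),$$

$$Z_N(s)=\sum_{a,b}z^Ne^{-\beta E_a}|\langle b|U_N|a\rangle|^2e^{-s(E_b'-E_a)}.\tag{6}$$

For real $s$, $Z_N(s)$ is the squared Hilbert–Schmidt norm, on the symmetric subspace, of

$$B_N(s)=z^{N/2}e^{-s\mathcal H^f_N/2}\,U_N\,e^{-(\beta-s)\mathcal H_N^i/2}.\tag{7}$$

Outside $0\le\mathrm{Re}\,s\le\beta$ this operator is defined by its matrix elements between energy eigenstates.

Until Sec. V B we set $g=0$. Then $B_N=B^{\otimes N}$, where

$$B(s)=z^{1/2}e^{-sh_f/2}\,U\,e^{-(\beta-s)h_i/2}.$$

We also define $A(s)=B(\bar s)^\dagger B(s)$ and, for real $s$, $\lambda(s)=\|A(s)\|$.

Let $J$ be the interval of real $s$ on which $Z_1(s)$ is finite, and let $s_1=\sup J$. The interval contains $0$ and $\beta$, so $s_1\ge\beta$. By dominated convergence, $A(s)$ is continuous in trace norm on $[0,\beta]$ and analytic where $\mathrm{Re}\,s$ lies in the interior of $J$.

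For $\mathrm{Re}\,s\in J$ we have $Z_N=\mathrm{Tr}_{\rm sym}A^{\otimes N}$. This is the complete symmetric polynomial of degree $N$ in the eigenvalues of $A$. For real $s$, summing over $N$ therefore gives

$$M(s)<\infty\iff s\in J\ \text{ and }\ \lambda(s)<1 .\tag{8}$$

Whenever $\mathrm{Re}\,s$ satisfies this condition, $M$ takes the familiar determinant form [7,9]

$$M(s)=\frac{\det[1-A(0)]}{\det[1-A(s)]}.\tag{9}$$

Let $s_*=\sup\{s\ge0:M(s)<\infty\}$. Markov's inequality and integration by parts give

$$\limsup_{x\to\infty}x^{-1}\ln P_0(x)=-s_*.\tag{10}$$

The function $\ell(s)=\ln\lambda(s)$ is convex on $J$. To see this, note that $Z_N\ge\lambda^N$, while $\sum_N t^NZ_N$ converges for $t\lambda<1$. Thus $\ell=\lim N^{-1}\ln Z_N$. Each $\ln Z_N$ is convex, because Eq. (6) is the Laplace transform of a positive measure.

Two values of $\ell$ do not depend on the protocol:

$$\ell(0)=\beta(\mu-\epsilon_i)<0,\qquad \ell(\beta)=\beta(\mu-\epsilon_f).\tag{11}$$

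In particular, the EWA is finite exactly when $\epsilon_f>\mu$. If $\epsilon_f<\mu$, then $s_*$ is the unique root of $\lambda(s)=1$ in $(0,\beta)$.

## IV. PROTOCOL

### A. General bounds

For $\epsilon_f<\epsilon_i$ define

$$s_{\rm ad}=\beta\,\frac{\epsilon_i-\mu}{\epsilon_i-\epsilon_f}.$$

In the harmonic trap this is the position of the first pole found in Ref. [4].

**Result 1.** *For every protocol,*

$$s_{\rm ad}\le s_*<\beta\quad\text{if }\epsilon_f<\mu,\qquad \beta\le s_*\le s_{\rm ad}\quad\text{if }\mu\le\epsilon_f<\epsilon_i.\tag{12}$$

*In the first case, $s_*=s_{\rm ad}$ exactly when $U$ maps some ground state of $h_i$ to a ground state of $h_f$.*

The straight line through the two values (11) is $(\epsilon_i-\epsilon_f)(s-s_{\rm ad})$. The convex function $\ell$ lies below this line on $[0,\beta]$ and above it for $s>\beta$. Together with Eq. (8), this proves Eq. (12).

For $0<s<\beta$, $\ell$ touches the line exactly when $\|B(s)\|$ equals the product of the norms of its factors. Since $B(s)$ is compact, its norm is attained. Equality therefore requires a ground state of $h_i$ that $U$ maps to a ground state of $h_f$, and such a state is also sufficient. This completes the proof.

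Nonadiabatic driving can thus move the rate from $s_{\rm ad}$ toward $\beta$, but never across $\beta$. The second case in Eq. (12) parallels the principle of minimal work fluctuations [18]. In the divergent regime the ordering is reversed, and adiabatic driving gives the heaviest tail.

### B. Harmonic trap

Let the frequency of an isotropic three-dimensional trap change from $\omega_i$ to $\omega_f$ in an arbitrary way. The protocol enters only through Husimi's parameter $Q^*\ge1$ [5,6], which equals 1 for adiabatic driving. Define

$$\Xi(s)=\cosh[(\beta-s)\omega_i]\cosh(s\omega_f)+Q^*\sinh[(\beta-s)\omega_i]\sinh(s\omega_f).\tag{13}$$

Appendix A shows that $J$ is the largest interval containing $[0,\beta]$ on which $\Xi>1$. There $A(s)$ has the eigenvalues $ze^{-(l+3/2)\theta(s)}$, with $\cosh\theta=\Xi$, $\theta>0$, and degeneracies $(l+1)(l+2)/2$ for $l=0,1,\dots$ By Eq. (8), $s_*$ is the smallest positive root of

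$$\Xi(s)=\cosh\!\big[\tfrac23\beta\max(\mu,0)\big],\tag{14}$$

and $s_*=\infty$ if there is no root. Three consequences follow.

1. For $\epsilon_f<\mu$, solving Eq. (14) for $Q^*$ shows that every rate in $[s_{\rm ad},\beta)$ occurs for some $Q^*\ge1$. The first pair of bounds in Eq. (12) is therefore optimal.
2. For $Q^*>1$ we have $\Xi(s)\to-\infty$ as $s\to\infty$. Every nonadiabatic protocol, including a compression, then has a finite rate $s_*$.
3. For $\mu<0$ the rate equals $s_1$ and is not set by a pole. In an adiabatic expansion it is $\beta\omega_i/(\omega_i-\omega_f)$, which is smaller than $s_{\rm ad}$. This does not affect the convergence criterion of Ref. [4].

## V. ANALYTIC PROPERTIES OF THE CHARACTERISTIC FUNCTION

### A. Ideal gas

Suppose that $s_*<s_1$, which is automatic when $\epsilon_f<\mu$. Then $\lambda(s_*)=1$ by continuity. Let $\Pi$ project onto the eigenspace of $A(s_*)$ with eigenvalue 1, let $m$ be its dimension, and set $D=\Pi A'(s_*)\Pi$ on this space.

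The matrix $D$ is positive definite. For a unit vector $\psi$ in the eigenspace we have $\langle\psi|A(s)|\psi\rangle\le\lambda(s)$, with equality at $s_*$. Hence $\langle\psi|D|\psi\rangle$ is at least the left derivative of $\ell$ at $s_*$. By convexity,

$$\langle\psi|D|\psi\rangle\ge\beta(\epsilon_i-\mu)/s_*>0.\tag{15}$$

Near $s_*$, the $\Pi$ block of $1-A(s)$ is $(s_*-s)D+O(|s-s_*|^2)$. The off-diagonal blocks are $O(|s-s_*|)$, and the remaining block is invertible. The Schur complement formula then shows that $M$ has a pole of order exactly $m$:

$$M(s)\sim\frac{R}{(s_*-s)^m},\qquad R=\frac{\det[1-A(0)]}{\det D\;\det{}'[1-A(s_*)]}>0.\tag{16}$$

The prime omits the eigenvalues of $A(s_*)$ that equal 1.

Equation (9) continues $M$ meromorphically across the line $\mathrm{Re}\,s=s_*$. Since $|M(s)|\le M(\mathrm{Re}\,s)$ to the left of this line, no pole on it has order greater than $m$. We call the problem *nonarithmetic* if $s_*$ is the only pole of order $m$ on the line.

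For $m=1$ there is a simple criterion. Write $B=B(s_*)$, let $\psi$ be the normalized top eigenvector of $A(s_*)$, and set $\phi=B\psi$. The operator $A(s_*+it)$ is unitarily equivalent to the product of contractions $B^\dagger e^{-ith_f}Be^{ith_i}$. A fixed vector must keep its norm under each factor. One therefore exists exactly when

$$e^{ith_i}\psi=e^{i\vartheta}\psi,\qquad e^{ith_f}\phi=e^{i\vartheta}\phi\tag{17}$$

for a common phase $\vartheta$. The problem is nonarithmetic if Eq. (17) fails for all $t\neq0$.

### B. Interacting gas

For the interacting gas we assume $\epsilon_f<\mu<\epsilon_i$ and $m=1$. The quantities $s_*$, $B$, $\psi$, $\phi$ and $D$ still refer to the ideal gas. The number $D=\langle\psi|h_i|\psi\rangle-\langle\phi|h_f|\phi\rangle$ is the energy released per particle on passing from $\psi$ to $\phi$.

The condition $m=1$ holds for every protocol in the harmonic trap. It holds for every sudden change of a trapping potential by the Perron–Frobenius theorem, because $A(s_*)$ then has a strictly positive kernel. It also holds whenever $U$ connects nondegenerate ground states.

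The operator $B$ propagates along a contour $\mathcal C$ with three parts: an imaginary time $(\beta-s_*)/2$ under $h_i$, the real-time protocol, and an imaginary time $s_*/2$ under $h_f$. We use the line element $d\zeta=d\sigma$ for imaginary time $\sigma$ and $d\zeta=i\,dt$ for real time $t$. Splitting $B=B_>B_<$ at a point $\zeta$ of the contour, define

$$n_\zeta(\mathbf r)=\overline{(B_>^\dagger\phi)(\mathbf r)}\,(B_<\psi)(\mathbf r),$$

$$V=\mathrm{Re}\int_{\mathcal C}d\zeta\iint n_\zeta(\mathbf r)\,v(\mathbf r-\mathbf r')\,n_\zeta(\mathbf r')\,d\mathbf r\,d\mathbf r'.\tag{18}$$

In Appendix C we prove that there is a real-analytic function $\Lambda(s,\rho)$ near $(s_*,0)$ such that

$$\ln Z_N(s)=N\Lambda(s,gN)+o(N),\tag{19}$$

$$\Lambda(s,0)=\ell(s),\qquad\partial_\rho\Lambda(s_*,0)=-V.\tag{20}$$

The error in Eq. (19) is uniform for $s$ in a fixed neighborhood of $s_*$ and $0\le gN\le\rho_0$, where $\rho_0>0$ is a constant.

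## VI. ASYMPTOTIC RESULTS

### A. Ideal gas

**Result 2.** *Let $g=0$ and $s_*<s_1$. This includes every trap, protocol and temperature with $\epsilon_f<\mu$. Then Eq. (2) holds. In the nonarithmetic case,*

$$P_0(x)=\frac{R}{(m-1)!\,s_*}\,x^{m-1}e^{-s_*x}\,[1+o(1)].\tag{21}$$

Appendix B derives this from Eq. (16). Result 2 confirms the expectation of Ref. [4] and shows that no low-temperature limit is needed.

Some restriction on Eq. (21) is necessary. In an adiabatic expansion of a harmonic trap the work takes values on a lattice, so $P_0$ is a staircase function. For $\epsilon_f<\mu$, $Q^*>1$ and irrational $\omega_f/\omega_i$, the harmonic problem is nonarithmetic (Appendix A).

### B. Weak interactions

**Result 3.** *Let $\epsilon_f<\mu<\epsilon_i$ and $m=1$. There are a constant $y_0>0$ and a real-analytic function $I$ on $[0,y_0]$ such that*

$$\lim_{x\to\infty}\ \sup_{0<g\le y_0/x}\ \frac1x\left|\ln P_g(x)+\frac{I(gx)}{g}\right|=0,\tag{22}$$

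$$I(y)=s_*y+\kappa y^2+O(y^3),\qquad \kappa=V/D^2.\tag{23}$$

The constant $y_0$ depends on $\beta$, $\mu$, $v$ and the protocol, including its duration.

We first construct $I$. Put $\Phi(s,\rho)=\rho\Lambda(s,\rho)$, so that $\ln Z_N(s)=\Phi(s,gN)/g+o(N)$. Consider the equations

$$\partial_\rho\Phi=0,\qquad\partial_s\Phi=y.\tag{24}$$

For $y=0$ they are solved by $(s_*,0)$, where their Jacobian determinant is $D^2>0$. For small $y$ they therefore have an analytic solution, which by Eq. (20) is

$$s_y=s_*+2Vy/D^2+O(y^2),\qquad\rho_y=y/D+O(y^2).$$

Define $I(y)=ys_y-\Phi(s_y,\rho_y)$. Then $I(0)=0$ and $I'(y)=s_y$, which gives Eq. (23). In the following, $y=gx$.

*Upper bound.* By Eq. (5) we can fix $\Gamma$ such that $\mathrm{Prob}(N>\Gamma x)\le Ce^{-2\beta x}$. This is negligible, since $I(y)<\beta y$ for small $y$.

For $N\le\Gamma x$ write $gN=\rho_y(1+\Delta)$, where $|\Delta|\le C$. The probability of finding $N$ particles and $w\le-x$ is at most $e^{-sx}Z_N(s)$ for any $s>0$. We choose $s=s_y-\eta\Delta$ with a small constant $\eta>0$.

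The gradient of $\Phi(s,\rho)-sy$ vanishes at $(s_y,\rho_y)$. On the segment from this point to $(s,gN)$ we have, for small $\eta$ and $y_0$,

$$|\partial_s^2\Phi|\le C\rho_y,\qquad\partial_s\partial_\rho\Phi\ge D/2,\qquad|\partial_\rho^2\Phi|\le C.$$

Taylor's theorem thus gives

$$\Phi(s,gN)-sy\le-I(y)+\rho_y\Delta^2\left(C\eta^2-\tfrac12D\eta+C\rho_y\right).\tag{25}$$

The bracket is negative if we choose first $\eta$ and then $y_0$ small enough. Summing over the at most $\Gamma x+1$ particle numbers yields $\ln P_g(x)\le-I(y)/g+o(x)$.

*Lower bound.* We use the standard change of measure [19]. Fix a new constant $\eta\in(0,1)$ and set

$$y'=(1+\eta)y,\qquad s=s_{y'},\qquad N=\lfloor\rho_{y'}/g\rfloor .$$

Then $N\asymp x$. Reweight the $N$-particle work distribution by $e^{-sw}$ and normalize it. By Eqs. (19) and (24), the cumulant generating function of $-w$ in this distribution is

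$$\ln\frac{Z_N(s+\delta)}{Z_N(s)}=\delta(1+\eta)x+O(\delta^2x)+o(x).$$

Apply the exponential Markov inequality with $\delta=\pm c\eta$ and $c$ small. It shows that $x\le-w\le(1+2\eta)x$ has reweighted probability at least $1/2$ for large $x$, uniformly in $g$. Undoing the reweighting gives

$$P_g(x)\ge\frac{Z_N(s)}{2\mathcal Q_i}\,e^{-s(1+2\eta)x}\ge\exp\!\big[-I(y)/g-C\eta x-o(x)\big].$$

Since $\eta$ is arbitrary, Eq. (22) follows.

The coefficient $\kappa$ is simple when $U$ connects the two ground states. The density $n_\zeta$ is then real on the real-time part of the contour, which consequently drops out of Eq. (18). One finds

$$\kappa=\frac{(\beta-s_{\rm ad})\,v_i+s_{\rm ad}\,v_f}{2(\epsilon_i-\epsilon_f)^2},\tag{26}$$

where $v_i$ and $v_f$ are the expectation values of $v$ for two particles in the respective ground state. For a sudden change of the trapping potential, $n_\zeta$ is positive, so $\kappa>0$ unless $v=0$.

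### C. The exponentiated work average

Keep the assumptions of Result 3. Let $v$ in addition be continuous and of positive type, with $v(0)>0$. A Gaussian potential is an example. Then, for small $g$,

$$e^{c/g}\le\langle e^{-\beta w}\rangle\le e^{C/g}.\tag{27}$$

The lower bound follows from $\langle e^{-\beta w}\rangle\ge e^{\beta x}P_g(x)$ at $x=y/g$, with $y$ fixed and so small that $I(y)<\beta y$.

For the upper bound, take a strictly positive integrable function $n$ and set $W=v*n>0$. Applying the positive-type property to $\sum_j\delta_{\mathbf r_j}-(t/g)n$ gives

$$g\sum_{j<k}v(\mathbf r_j-\mathbf r_k)\ge t\sum_jW(\mathbf r_j)-\frac{t^2}{2g}\int nW-\frac{gNv(0)}2 .$$

The ground state energy of $h_f+tW$ tends to infinity with $t$. Otherwise, compactness of the resolvent of $h_f$ would produce a normalized state in which $W$ has zero expectation. We fix $t$ so that this energy exceeds $\mu+1$. Comparison with the ideal gas in the trap $h_f+tW$ gives $\mathcal Q_f\le e^{C/g}$, and Eq. (1) completes the proof.

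Equation (27) implies $P_g(x)\le e^{-\beta x+C/g}$. Since $\beta>s_*$, the ideal-gas rate fails once $gx$ is large. The scale $1/g$ in Result 3 is therefore optimal.

## VII. SUMMARY

We determined the tail at negative work for bosons in a grand canonical initial state, for general traps and protocols. For the ideal gas with $\epsilon_f<\mu$, the rate solves $\lambda(s)=1$ and the tail has the form (2). The rate lies in $[s_{\rm ad},\beta)$, and driven harmonic traps realize this whole interval.

Weak repulsion preserves the rate for $1\ll x\ll1/g$. On the scale $1/g$ the exponential tail is replaced by a large deviation law with an analytic rate function. For potentials of positive type, the divergence of the EWA becomes exponential growth in $1/g$.

The result for the interacting gas requires a bounded potential, a simple top eigenvalue and small $gx$. Contact interactions and the rate function at large $gx$ remain open. For the ideal gas with $s_*=s_1$, we have established only the rate (10).

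## APPENDIX A: SPECTRUM IN THE HARMONIC TRAP

Here $A=zA_1\otimes A_1\otimes A_1$, where $A_1$ is the one-dimensional operator without the fugacity. In terms of the initial annihilation operator $\hat a$, the one-dimensional final Hamiltonian satisfies

$$U^\dagger h_fU=\omega_f\left[Q^*(\hat a^\dagger\hat a+\tfrac12)+\tfrac12(\chi\hat a^2+\bar\chi\hat a^{\dagger2})\right],\qquad|\chi|^2=Q^{*2}-1 .$$

Let $0<s<\beta$. On the span of $\hat a$ and $\hat a^\dagger$, consider the maps $S_i=-[h_i,\cdot\,]/\omega_i$ and $S_f=-[U^\dagger h_fU,\cdot\,]/\omega_f$. They are traceless and obey $S_i^2=S_f^2=1$ and $\mathrm{tr}\,S_iS_f=2Q^*$.

Commuting $A_1$ past a linear form therefore acts on that form by a matrix with determinant 1 and trace $2\Xi(s)>2$. Hence some linear form $L$ satisfies

$$A_1L=e^\theta LA_1,\qquad A_1L^\dagger=e^{-\theta}L^\dagger A_1$$

on Schwartz functions, which include the eigenvectors of $A_1$.

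The first relation forces $L$ to annihilate the top eigenvector. Thus $L$ is a multiple of an annihilation operator, with that eigenvector as its vacuum. The second relation then generates a complete set of eigenvectors, with eigenvalues $\|A_1\|e^{-n\theta}$. The one-oscillator characteristic function [5,6] gives

$$\mathrm{Tr}A_1=(2\Xi-2)^{-1/2}=[2\sinh(\theta/2)]^{-1},$$

so that $\|A_1\|=e^{-\theta/2}$.

It remains to leave the interval $(0,\beta)$. By Landau's theorem [20], the Laplace transform of a positive measure is singular at each finite endpoint of its interval of convergence. Applied to $Z_1=z(2\Xi-2)^{-3/2}$, this identifies $J$. The identities $\mathrm{Tr}A^k=z^k[2\sinh(k\theta/2)]^{-3}$ extend to $J$ by analyticity, and they determine the spectrum.

Finally, let $Q^*>1$ and $0<s_*<\beta$. An eigenstate of $h_i$ can be an eigenvector of $A_1$ only if it is an eigenstate of $U^\dagger h_fU$, which $\chi\neq0$ excludes. So $\psi$ is not an eigenstate of $h_i$. Likewise $\phi$ is not an eigenstate of $h_f$. Equation (17) would then make both $t\omega_i$ and $t\omega_f$ rational multiples of $2\pi$. For $t\ne0$ and irrational $\omega_f/\omega_i$ this is impossible.

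## APPENDIX B: FROM THE POLE TO THE TAIL

We adapt the Wiener–Ikehara argument [21]. Define the measures

$$\nu(dy)=e^{s_*y}\,\mathrm{Prob}(-w\in dy),\qquad\nu_x=x^{1-m}\nu(x+\cdot\,),$$

and put $R_m=R/(m-1)!$. Then

$$x^{1-m}e^{s_*x}P_0(x)=\int_{[0,\infty)}e^{-s_*y}\,\nu_x(dy).\tag{B1}$$

Take a test function $f(y)=\int k(t)e^{-ity}dt$ with $k$ smooth and compactly supported. For small $\sigma>0$,

$$\int f(y-x)e^{-\sigma y}\nu(dy)=\int k(t)e^{itx}M(s_*-\sigma-it)\,dt.\tag{B2}$$

The support of $k$ contains finitely many points $t_j$ for which $s_*-it_j$ is a pole. We subtract the principal parts of these poles. A term $(\sigma+it-it_j)^{-n}$, with $n\le m$, contributes

$$\frac1{(n-1)!}\int_0^\infty f(y-x)\,y^{n-1}e^{(it_j-\sigma)y}\,dy .$$

The remainder is smooth up to $\sigma=0$. Its contribution is bounded, and it vanishes as $x\to\infty$ by the Riemann–Lebesgue lemma.

Choose $f\ge0$ with $f\ge1$ on $[0,1]$ and let $\sigma\to0$. Fatou's lemma gives

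$$\nu([x,x+1])\le C(1+|x|)^{m-1}.\tag{B3}$$

This bound justifies the limit $\sigma\to0$ in Eq. (B2) for every test function. Consequently,

$$\lim_{x\to\infty}\int f\,d\nu_x=R_m\int f\,dy\tag{B4}$$

whenever the support of $k$ contains no pole of order $m$ other than $t=0$.

The upper bound in Eq. (2) follows from Eqs. (B1) and (B3). By Eq. (B3), every sequence $x\to\infty$ also has a subsequence along which $\nu_x$ converges vaguely to a measure $\nu_\infty$. The convergence extends to rapidly decreasing continuous functions, and $\nu_\infty$ gives mass at most $C$ to each unit interval.

In the nonarithmetic case, Eq. (B4) holds for all test functions. These are dense in the Schwartz space, so $\nu_\infty=R_m\,dy$. Equation (B1) then yields Eq. (21).

In general, choose $f\ge0$ with $\int f=1$ and with $k$ supported so close to zero that Eq. (B4) applies. Then $\int f(y-L)\,\nu_\infty(dy)=R_m$ for every $L$. For a sufficiently large $L$, independent of the subsequence, the complement of $(0,2L)$ contributes at most $R_m/2$. Hence

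$$\nu_\infty\big((0,2L)\big)\ge\frac{R_m}{2\max f}.$$

Inserting this into Eq. (B1) proves the lower bound in Eq. (2).

## APPENDIX C: GENERATING FUNCTION OF THE INTERACTING GAS

We write $Z_N=\mathrm{Tr}_{\rm sym}X_N$ with

$$X_N(s)=z^Ne^{-(\beta-s)\mathcal H_N^i/2}\,U_N^{-1}e^{-s\mathcal H_N^f}U_N\,e^{-(\beta-s)\mathcal H_N^i/2}.$$

The Dyson series defines $X_N$ for complex $g$ and $0<\mathrm{Re}\,s<\beta$. We first control its matrix elements between product states by a polymer expansion [22]; see Ref. [23] for a related treatment of the Loschmidt echo. We then maximize over product states and compare the maximum with the trace.

### 1. Product states

Let $\|u\|,\|u'\|\le2$, let $s$ lie in a small complex disc around $s_*$, and set

$$f_N=\langle u'^{\otimes N}|X_N(s)|u^{\otimes N}\rangle .$$

Each Dyson term defines a graph on the $N$ particles, whose edges are the pairs that interact at least once. The sum of all terms with a given graph factorizes over its connected components. Let $a_k$ be the sum of all connected terms on $k$ labeled particles, so that $a_1=\langle u'|A(s)|u\rangle$. Singling out the component that contains the last particle gives

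$$f_n=\sum_{k=1}^n\binom{n-1}{k-1}a_kf_{n-k},\qquad f_0=1.\tag{C1}$$

All free propagators are contractions, because $h_i,h_f\ge0$. Let $L$ bound the total contour length $|\beta-s|+|s|+2\tau$, and put $\alpha=|g|L\|v\|_\infty$. Summing over repeated interactions, each edge contributes at most $e^\alpha-1$. Every connected graph contains one of the $k^{k-2}$ spanning trees. Therefore

$$|a_k|\le(4z)^k\,k^{k-2}\alpha^{k-1}e^{\alpha k(k-1)/2}.$$

Now set $g=\rho/N$ with $|\rho|\le\rho_1$, where $\rho_1$ is small. For $k\le N$ the last exponential is at most $C^k$. Using $k^{k-2}/(k-1)!\le e^k$, we find

$$\sum_{k=2}^N\binom{N-1}{k-1}4^{k-1}|a_k|\le C|\rho|\le\tfrac14 .\tag{C2}$$

Induction in Eq. (C1) then gives

$$|f_N|\le\big[\max(|a_1|,\tfrac12)+C|\rho|\big]^N.\tag{C3}$$

If $|a_1|\ge1/2$, we also obtain a lower bound. The ratios $q_n=f_n/f_{n-1}$ obey

$$q_n=a_1+\sum_{k=2}^n\binom{n-1}{k-1}\frac{a_k}{q_{n-1}\cdots q_{n-k+1}}.$$

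By Eq. (C2) and induction, $|q_n-a_1|\le C|\rho|$ and $|q_n|\ge1/4$ for all $n\le N$. On the domain $|a_1-1|<1/2$, the function

$$F_N=\frac1N\ln f_N=\frac1N\sum_{n=1}^N\ln q_n$$

is thus analytic in $(\bar u',u,s,\rho)$ and bounded uniformly in $N$.

We next show that $F_N$ converges. A term of order $g^k$ in $f_N/a_1^N$ involves at most $2k$ particles. The coefficient of $g^k$ in $\ln(f_N/a_1^N)$ is therefore a polynomial in $N$, whose coefficients are bounded on the domain. Cauchy's estimate bounds it by $CN(N/\rho_1)^k$, so its degree is at most $k+1$.

Each Taylor coefficient of $F_N$ in $\rho$ consequently converges uniformly. With the uniform bound on $F_N$, this gives uniform convergence for $|\rho|\le\rho_1/2$ to an analytic function

$$F=\ln a_1+\frac{\rho}{2a_1^2}\,\partial_ga_2\big|_{g=0}+O(\rho^2).\tag{C4}$$

At $u=u'=\psi$ and $s=s_*$ we have $a_1=1$. First-order perturbation theory in Eq. (7) gives

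$$\partial_ga_2=2\,\mathrm{Re}\,\langle\phi\otimes\phi|\partial_gB_2|\psi\otimes\psi\rangle=-2V .\tag{C5}$$

### 2. Maximum over product states

Let $s$ and $\rho\ge0$ be real, and take $u=u'=(\psi+\xi)/\|\psi+\xi\|$ with $\xi\perp\psi$. At $(s,\rho)=(s_*,0)$ we have $F=\ln\langle u|A(s_*)|u\rangle$. This function has its maximum at $\xi=0$. Its Hessian there is at most $-2(1-\lambda_2)$, where $\lambda_2<1$ is the second eigenvalue of $A(s_*)$.

Hence $F$ is strictly concave on a small ball $\|\xi\|\le r$ for all $(s,\rho)$ near $(s_*,0)$. By the analytic implicit function theorem, its maximizer in this ball depends analytically on $(s,\rho)$. We call the maximum value $\Lambda(s,\rho)$.

A unit vector that is not of this form up to a phase satisfies

$$\langle u|A(s_*)|u\rangle\le1-(1-\lambda_2)\frac{r^2}{1+r^2}.$$

By Eq. (C3), such vectors give a smaller $f_N$ than $\psi$ does once $(s,\rho)$ is close enough to $(s_*,0)$. Thus, uniformly in this neighborhood,

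$$f_N^{\max}:=\sup_{\|u\|=1}\langle u^{\otimes N}|X_N|u^{\otimes N}\rangle=e^{N\Lambda(s,gN)+o(N)}.\tag{C6}$$

At $\rho=0$ the supremum equals $\lambda(s)^N$. Together with Eqs. (C4) and (C5), this gives Eq. (20).

### 3. The trace

Since $X_N\ge0$, we have $Z_N\ge f_N^{\max}\ge4^{-N}$. For the reverse bound we combine a coherent-state estimate, in the spirit of Ref. [24], with an energy cutoff.

Let $\varrho=X_N/Z_N$ on the symmetric subspace, and set $\delta=(\beta-s)/2$. From $\mathcal H_N^f\ge0$ and $v\ge0$ we get

$$\mathrm{Tr}_{\rm sym}\big(X_Ne^{\delta\mathcal H^i_N}\big)\le\big(z\,\mathrm{Tr}\,e^{-\delta h_i}\big)^N .$$

Jensen's inequality then yields $\mathrm{Tr}\,\varrho\,\mathcal H_N^i\le C_1N$ with a constant $C_1$.

Let $|\mathbf n\rangle$ be the occupation number states built from the eigenstates $|j\rangle$ of $h_i$, whose energies are $e_j$. The free energy operator $\sum_jn_je_j$ is bounded above by $\mathcal H_N^i$. By Markov's inequality, the states with $\sum_jn_je_j\le2C_1N$ therefore carry at least half of the trace.

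For such a state take $u=\sum_j\sqrt{n_j/N}\,e^{i\vartheta_j}|j\rangle$ and average over the phases $\vartheta_j$. The off-diagonal terms disappear and the diagonal terms are nonnegative. Keeping only one of them gives

$$f_N^{\max}\ge N!\prod_j\frac{(n_j/N)^{n_j}}{n_j!}\,\langle\mathbf n|X_N|\mathbf n\rangle\ge\frac{\langle\mathbf n|X_N|\mathbf n\rangle}{\prod_{j:\,n_j>0}e\sqrt{n_j}} .$$

The last step uses $N!\ge(N/e)^N$ and $n!\le e\sqrt n\,(n/e)^n$.

We sum over the states below the cutoff. For any $\eta>0$, each of them satisfies

$$1\le\exp\Big[\eta(2C_1+1)N-\eta\sum_jn_j(e_j+1)\Big].$$

After inserting this factor we may drop all constraints on $\mathbf n$, which yields

$$Z_N\le2f_N^{\max}\,e^{\eta(2C_1+1)N}\prod_j\Big[1+e\sum_{n\ge1}\sqrt n\,e^{-\eta n(e_j+1)}\Big].$$

The product is finite because $\mathrm{Tr}\,e^{-\eta h_i}<\infty$, and it does not depend on $N$, $s$ or $g$. Letting $N\to\infty$ and then $\eta\to0$ shows that $\ln Z_N=\ln f_N^{\max}+o(N)$ uniformly. With Eq. (C6), this proves Eq. (19).
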